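\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}

{\Huge A sharp statistical limit to Inequality}\\
\vspace{12pt}

{\it \bf abstract}\\

{\it We bound the inequality of a society in statistical equilibrium whose
members interact through arbitrary convex rules. Wealth is held in several
sectors, each made of freely exchangeable goods. For every population size,
individual wealth is at least as equal, in the Lorenz sense, as a gamma law whose
shape depends only on the number of goods in each sector and on the mean
shares of the sectors. For $m$ goods in $K$ balanced sectors the shape is
$m-K+1$, and this cannot be improved. The proof rests on a sharp pointwise
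estimate for log-concave perturbations of products of gamma laws.}

\end{center}

\section{Introduction}

How unequal can a society be when chance alone decides among the allocations
that its rules permit? Badagnani \cite{Ba} answered this for a society without
interactions. A wealth $r$ can be spread over $m$ goods in a number of ways
proportional to $r^{m-1}$. Counting states at fixed total wealth then gives,
for a large population, the gamma law of shape $m$ and mean $\bar r$,
\begin{equation}
p_m(r)=\frac{1}{\Gamma(m)}\left(\frac{m}{\bar r}\right)^m r^{m-1}e^{-mr/\bar r},
\qquad \Delta r=\frac{\bar r}{\sqrt m}.
\label{gamma}
\end{equation}
Variety of goods thus produces equity. However, goods may be rationed, needed
in fixed proportions, or owned by firms, and what one person may hold can
depend on what others hold. We ask how much of (\ref{gamma}) survives such
rules.

We consider societies that satisfy the following postulates:

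\begin{enumerate}

\item The state is a finite list of holdings $x_1,\dots,x_n>0$, measured in
money. Each belongs to an individual or to a collective owner.

\item Holding $k$ can be spread freely over $d_k\ge1$ goods, which contributes
a factor $x_k^{d_k-1}$ to the number of states.

\item All other rules and preferences enter through a log-concave measure
$\eta$, that is, a log-concave function times Lebesgue measure on an affine
subspace of any dimension.

\end{enumerate}

The equilibrium is the probability measure
\begin{equation}
\mu(dx)=\frac1Z\prod_{k=1}^n x_k^{d_k-1}\,\eta(dx)
\quad\mbox{on }(0,\infty)^n .
\label{model}
\end{equation}
The third postulate allows any linear conservation laws, any convex
restrictions and any concave interaction in the exponent. No symmetry,
independence or large population is assumed.

Let the wealth $r$ of an individual be the sum of some of the holdings, each
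with $d_k>1$, and let $s_k=\bar x_k/\bar r$ be their mean shares (bars denote
means). We will prove that
\begin{equation}
\E\,\phi(r)\le\int_0^\infty\phi(z)\,p_M(z)\,dz
\quad\mbox{for every convex }\phi,
\qquad M=1+\min_k\frac{d_k-1}{s_k}.
\label{main}
\end{equation}
In particular $\Delta r\le\bar r/\sqrt M$. Suppose there are $K$ such holdings,
with $m=\sum d_k$ goods in all. We call them balanced if $s_k$ is proportional
to $d_k-1$. In that case $M=m-K+1$, and the bound is optimal. The law
(\ref{gamma}) is the extremal case for $K=1$.

The exponential and gamma laws are familiar in the statistical mechanics of
money \cite{DY,CP}, where individuals are coupled only by the conservation of
the total. For a single holding, (\ref{main}) is classical. By Pr\'ekopa's
theorem \cite{Pr} the density of $r$ is then $r^{M-1}$ times a log-concave
function, and Whitt's criterion \cite{Wh} applies. This argument fails for
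sums. For instance, take two holdings with $d_k=2$ and mean $1$, one frozen and
the other gamma distributed with shape $2$. Then $M=3$, but the density
of $r$, proportional to $(r-1)e^{-2r}$, is not $r^2$ times a log-concave
function.

In several dimensions, the comparison theorems of Caffarelli \cite{Ca} and
Harg\'e \cite{Ha} treat log-concave perturbations of a Gaussian. They need a
uniform convexity that the weights in (\ref{model}) lack. The Brascamp--Lieb
inequality \cite{BL} gives $(\Delta r)^2\le\sum\E x_k^2/(d_k-1)$, which
involves unknown second moments and does not order Lorenz curves. Other
weighted Poincar\'e inequalities on the orthant are known under monotonicity
assumptions on the density \cite{KM}, and under a condition called Laguerre
ultra-log-concavity \cite{CW}.

Our tool is the moment map \cite{BB,CK}. Klartag \cite{Kl} bounded its Hessian
in the uniformly convex case by adapting Caffarelli's maximum principle, and
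Fathi \cite{Fa} observed that this Hessian is a Stein kernel. Moment maps have
recently led to the sharp thin-shell inequality \cite{ChK} and to the
logarithmic Brunn--Minkowski inequality \cite{OA}; see \cite{LSX} for centered
bodies. We do not use those results. They are inequalities between integrals
and may give other routes to variance bounds. What is new here, to our
knowledge, is the sharp pointwise estimate (\ref{pointwise}) for the measures
(\ref{model}), and with it the comparison of whole distributions in
(\ref{main}).

\section{Partition of resources: the comparison law}

Put $\alpha_k=d_k-1$, and call a probability measure of the form (\ref{model})
admissible with exponents $\alpha_k$. Such a measure is log-concave, so all its
moments are finite. Three operations preserve admissibility:

\begin{itemize}
\item changing the unit of a coordinate;
\item lowering an exponent, because $x_k^a$ is log-concave for $a\ge0$;
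\item discarding coordinates, because marginals of log-concave measures are
log-concave \cite{Pr,Bo}.
\end{itemize}

We therefore assume that all $\alpha_k>0$, and define
$$
A=\sum_{k=1}^n\alpha_k,\qquad
\ell(x)=\sum_{k=1}^n\frac{\alpha_k x_k}{\bar x_k},\qquad
\Sigma_x(v)=\sum_{k=1}^n\frac{\bar x_k x_k}{\alpha_k}\,v_k^2
-\frac{(v\cdot x)^2}{(A+1)\,\ell(x)} .
$$
Note that $\E\ell=A$. We first treat the \emph{regular} case. Here $\mu$ has a
density $e^{-V}$ on a bounded open box $\Omega$ whose closure lies in
$(0,\infty)^n$, and $V+\sum\alpha_k\log x_k$ is smooth and convex near that
closure. Hence
\begin{equation}
w^T D^2V(x)\,w\ge\sum_{k=1}^n\alpha_k\frac{w_k^2}{x_k^2}
\qquad(w\in\R^n).
\label{curv}
\end{equation}
While treating this case we choose units in which $\bar x_k=\alpha_k$, so that
$\ell=x_1+\dots+x_n$.

\medskip\noindent{\it The moment map.}
We use the following known result (\cite{BB,CK}; it is stated in this form,
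with the Hessian bound, in Section 1 and Theorem 1.1 of \cite{Kl}). Let
$\mu=e^{-V}dx$ be a log-concave probability measure on a bounded open convex
set $\Omega$, with $V$ smooth and all its derivatives bounded. Then there is a
smooth convex function $\psi$ on $\R^n$, growing at least linearly at infinity,
such that
$$
x(y)=\bar x+\nabla\psi(y)
$$
is a diffeomorphism onto $\Omega$ carrying $e^{-\psi(y)}dy$ to $\mu$. The
Hessian $H=D^2\psi$ is positive definite and bounded, and
\begin{equation}
\log\det H(y)=V(x(y))-\psi(y).
\label{MA}
\end{equation}
Integration by parts in $y$, and the Brascamp--Lieb inequality for
$e^{-\psi}$, give for $f\in C^1(\R^n)$ the two relations \cite{Fa}
\begin{equation}
\E\big[(x-\bar x)f(x)\big]=\E\big[H\nabla f\big],
\qquad
\Var f\le\E\big[\nabla f^TH\nabla f\big].
\label{stein}
\end{equation}

For functions of $y$, define the operator
$\cL F=\tr(H^{-1}D^2F)-\nabla V(x(y))\cdot\nabla F$. It satisfies
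$\cL(FG)=F\cL G+G\cL F+2\nabla F^TH^{-1}\nabla G$. The function
$\cL\psi=n-\nabla V\cdot(x-\bar x)$ is bounded. Let $\theta$ be a constant
vector, and let a subscript $\theta$ denote differentiation along it.
Differentiating (\ref{MA}) once and twice gives
\begin{equation}
\cL x_k=\alpha_k-x_k,
\qquad
\cL\psi_{\theta\theta}=Q+(H\theta)^TD^2V\,(H\theta)-\psi_{\theta\theta},
\label{diff}
\end{equation}
where $Q=\tr(H^{-1}H_\theta H^{-1}H_\theta)$. This $Q$ is the squared
Hilbert--Schmidt norm of $H^{-1/2}H_\theta H^{-1/2}$. Applying that matrix to
$H^{1/2}\theta$, and using $H_\theta\theta=\nabla\psi_{\theta\theta}$, we get
\begin{equation}
Q\,\psi_{\theta\theta}\ge
(\nabla\psi_{\theta\theta})^TH^{-1}\,\nabla\psi_{\theta\theta}.
\label{Q}
\end{equation}

\medskip\noindent{\it The pointwise estimate.}
We treat the total as one more holding, with exponent $1$. Give every
$z\in\R^n$ the extra coordinate $z_0=(z_1+\dots+z_n)/A$. Then $\alpha_0=1$, and
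the first identity in (\ref{diff}) also holds for $k=0$. For
$t=(t_0,\dots,t_n)$ define $\theta(t)\in\R^n$ by $\theta(t)_k=t_k+t_0/A$, so
that $\theta(t)\cdot z=\sum_{k=0}^nt_kz_k$. Put
$$
P(y,t)=\theta(t)^TH(y)\,\theta(t),\qquad q(y,t)=\sum_{k=0}^nx_k(y)\,t_k^2 .
$$
We will show that $P\le q$ everywhere.

Suppose instead that $P/q\ge1+2\delta$ somewhere, with $\delta>0$. The ratio
$P/q$ is bounded on $\R^n\times\{|t|=1\}$, and $\psi\to\infty$ at infinity. So
for each $\varepsilon>0$ the function $P/q-\varepsilon\psi$ attains its maximum
at a point $(y_\varepsilon,t)$ with $|t|=1$. Let $\lambda$ be the value of $P/q$
there. For small $\varepsilon$ we have $\lambda\ge1+\delta$. The function
$$
F=\Lambda q-P,\qquad
\Lambda(y)=\lambda+\varepsilon\big(\psi(y)-\psi(y_\varepsilon)\big),
$$
is nonnegative on all of $\R^n\times\R^{n+1}$ and vanishes at
$(y_\varepsilon,t)$.

From now on everything is evaluated at this point, with the notation
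$$
\theta=\theta(t),\quad w=H\theta,\quad b=(t_0^2,\dots,t_n^2),\quad
p=\theta(b),\quad S_j=\sum_{k=0}^nx_kt_k^j .
$$
Thus $q=S_2$, $\nabla_yq=Hp$ and $P=\lambda S_2$. The quantities $x$, $t$,
$\lambda$, $1/P$ and $\cL\psi$ are bounded independently of $\varepsilon$, so
the terms $O(\varepsilon)$ below are uniform. The first derivatives of $F$ in
$t$ and in $y$ vanish, which means
\begin{equation}
w_k=\lambda x_kt_k\quad(0\le k\le n),
\qquad
\nabla_yP=\lambda Hp+\varepsilon S_2\,(x-\bar x).
\label{first}
\end{equation}

We bound $\cL F+Q$ from above and from below. By (\ref{diff}) and the product
rule,
\begin{align*}
\cL F={}&\lambda\Big(\sum_{k=0}^n\alpha_kt_k^2-q\Big)
+\varepsilon q\,\cL\psi+2\varepsilon\,p\cdot(x-\bar x)\\
&-Q-w^TD^2V\,w+P .
\end{align*}
Since $P=\lambda q$, (\ref{curv}) and (\ref{first}) give
\begin{equation}
\cL F+Q\le\lambda\sum_{k=0}^n\alpha_kt_k^2
-\lambda^2\sum_{k=1}^n\alpha_kt_k^2+O(\varepsilon).
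\label{upper}
\end{equation}
The second sum lacks the term $k=0$, which the lower bound will supply.

Put $\kappa=F(y_\varepsilon,b)=\lambda S_4-p^THp$, which is nonnegative. The
function $F$ is a quadratic form in its second argument. Its polarization at
$t$ and $b$ is
$$
B(y)=\Lambda(y)\sum_{k=0}^nx_k(y)\,t_kb_k-\theta^TH(y)\,p .
$$
By (\ref{first}) and the symmetry of the third derivatives of $\psi$,
\begin{align*}
B_\theta&=\lambda\sum_{k=0}^nw_kt_k^3-p\cdot\nabla_yP+O(\varepsilon)\\
&=\lambda^2S_4-\lambda\,p^THp+O(\varepsilon)=\lambda\kappa+O(\varepsilon).
\end{align*}
The function $s\mapsto F(y_\varepsilon+s\theta,\,t-s\lambda b)$ has a minimum
at $s=0$. Its second derivative there is
$F_{\theta\theta}-4\lambda B_\theta+2\lambda^2\kappa$, so
$$
F_{\theta\theta}\ge2\lambda^2\kappa+O(\varepsilon)
\ge\lambda^2\kappa+O(\varepsilon).
$$
At the minimum, $\nabla_yF=0$ and $D_y^2F$ is positive semidefinite. The matrix
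$H^{-1}-\theta\theta^T/P$ is positive semidefinite by Cauchy--Schwarz.
Therefore $\cL F\ge F_{\theta\theta}/P$. Next, insert (\ref{first}) into
(\ref{Q}) and drop the nonnegative term in $\varepsilon^2$. This gives
$Q\ge\lambda^2p^THp/P+O(\varepsilon)$. Adding the two bounds,
\begin{equation}
\cL F+Q\ge\frac{\lambda^2(\kappa+p^THp)}{\lambda S_2}+O(\varepsilon)
=\lambda^2\,\frac{S_4}{S_2}+O(\varepsilon).
\label{lower}
\end{equation}

Because $Aw_0=w_1+\dots+w_n$, (\ref{first}) shows that
$\sum_{k=1}^nx_kt_k=Ax_0t_0$. Hence $S_1=(A+1)x_0t_0$, while $S_0=(A+1)x_0$.
Two applications of Cauchy--Schwarz now give
$$
\frac{S_4}{S_2}\ge\frac{S_2}{S_0}\ge\Big(\frac{S_1}{S_0}\Big)^2
=t_0^2=\alpha_0t_0^2 .
$$
Comparing (\ref{upper}) with (\ref{lower}), we obtain
$$
\lambda(\lambda-1)\sum_{k=0}^n\alpha_kt_k^2\le O(\varepsilon).
$$
The left side is at least $\delta\min_{0\le k\le n}\alpha_k$, so this is
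impossible for small $\varepsilon$. Thus $P\le q$.

Given $v\in\R^n$, choose $t_0=A\,(v\cdot x)/((A+1)\ell)$ and $t_k=v_k-t_0/A$.
Then $\theta(t)=v$, and $P\le q$ becomes
\begin{equation}
v^THv\le\sum_{k=1}^nx_kv_k^2-\frac{(v\cdot x)^2}{(A+1)\,\ell}=\Sigma_x(v).
\label{pointwise}
\end{equation}

\medskip\noindent{\it The distribution of the total.}
For $v=(1,\dots,1)$, (\ref{pointwise}) reads $v^THv\le T\ell$, with
$T=A/(A+1)$. By (\ref{stein}), every smooth nondecreasing $f$ satisfies
$$
\E\big[(\ell-A)f(\ell)\big]\le T\,\E\big[\ell f'(\ell)\big].
$$
What remains is a standard one-dimensional comparison. The density of $\ell$ is
log-concave, hence continuous on the open interval $J=\ell(\Omega)$. So
$U(c)=\E(\ell-c)_+$ is $C^2$ on $J$. Letting $f$ tend to the indicator of
$(c,\infty)$, we find
$$
Tc\,U''(c)+(c-A)\,U'(c)-U(c)\ge0\qquad(c\in J).
$$
Let $U_*$ be the same function for the gamma law of shape $A+1$ and mean $A$.
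Its density $\rho$ obeys $(Tc\rho)'=(A-c)\rho$, so $U_*$ satisfies this
relation with equality. It follows that $U-U_*$ cannot have a positive local
maximum in $J$. Outside $J$ we have $U=(A-c)_+\le U_*$ by Jensen's inequality.
Therefore
\begin{equation}
\E(\ell-c)_+\le U_*(c)\qquad\mbox{for all real }c.
\label{stoploss}
\end{equation}
The second relation in (\ref{stein}), together with (\ref{pointwise}), gives
also
\begin{equation}
\Var f\le\E\,\Sigma_x(\nabla f)
\label{poincare}
\end{equation}
for every $C^1$ function $f$ with bounded gradient. Both inequalities are
invariant under changes of units.

\medskip\noindent{\it Removing the regularity.}
Let $\mu$ be any admissible measure. For large $j$, let $\mu_j$ be $\mu$
conditioned on $[1/j,j]^n$. Restrict $\eta$ to this box and convolve it with a
centered Gaussian. The result has a smooth, positive, log-concave density.
Restrict that density to $(1/(2j),2j)^n$, multiply by $\prod x_k^{\alpha_k}$ and
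normalize. This gives a regular measure with the same exponents.

As the variance of the Gaussian tends to zero, these measures converge weakly
to $\mu_j$, with supports in a fixed compact subset of the open orthant. Their
means converge, so $\ell$ and $\Sigma$ converge uniformly on that subset. Hence
(\ref{stoploss}) and (\ref{poincare}) hold for $\mu_j$. They pass to $\mu$ by
dominated convergence, because all the integrands grow at most quadratically.
For laws with equal means, (\ref{stoploss}) is equivalent to the comparison of
all convex functions. We have proved the following.

\medskip\noindent{\bf Theorem.} {\it Let $\mu$ be admissible, with positive
exponents $\alpha_k$ of sum $A$, and let $\gamma$ have the gamma law of shape
$A+1$ and mean $A$. Then
$$
\E\,\phi\Big(\sum_{k=1}^n\frac{\alpha_kx_k}{\bar x_k}\Big)\le\E\,\phi(\gamma)
$$
for every convex $\phi$, and (\ref{poincare}) holds for every $C^1$ function
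$f$ with bounded gradient.}

\medskip
To deduce (\ref{main}), discard the holdings that do not count towards $r$, and
lower each remaining exponent to $(M-1)s_k$. This is allowed because
$(M-1)s_k\le d_k-1$. Now $A=M-1$ and $\ell=(M-1)\,r/\bar r$, so the theorem is
exactly (\ref{main}).

For the variance alone there is no need to lower the exponents. Apply
(\ref{poincare}) to $f=r$ and use $\E[r^2/\ell]\ge\bar r^2/A$. For $K$ holdings
with $m$ goods in all, this gives
\begin{equation}
\Big(\frac{\Delta r}{\bar r}\Big)^2\le
\sum_k\frac{s_k^2}{d_k-1}-\frac{1}{(m-K)(m-K+1)} .
\label{variance}
\end{equation}
The right side equals $1/(m-K+1)$ for balanced holdings, and so $1/m$ for
$K=1$.

\section{Particular models}

Consider a closed society of $N$ individuals and $K$ sectors. Sector $k$ has
$d_k>1$ goods and a conserved total value $R_k$. Write $R=\sum R_k$, let
$x_{ik}$ be the holding of individual $i$ in sector $k$, and let
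$r_i=\sum_kx_{ik}$. Suppose that the rules are invariant under permutations of
the individuals, but otherwise arbitrary within the third postulate. Then
$\bar x_{ik}=R_k/N$, and
\begin{equation}
M=1+\min_k\,(d_k-1)\frac{R}{R_k}.
\label{Mclosed}
\end{equation}
This number is read off the aggregate data, without solving for the
equilibrium. The same formula applied to a group of $j$ individuals bounds
their joint wealth by a gamma law of shape $1+j(M-1)$, however strongly they
interact.

The bound also controls the inequality actually observed in the population.
Let $L(u)$ be the share of $R$ owned by the poorest fraction $u$, interpolated
linearly, and let $L_M$ be the Lorenz curve of $p_M$. We have
$$
\bar r\,L(u)=\max_c\Big[uc-\frac1N\sum_{i=1}^N(c-r_i)_+\Big],
$$
and $L_M$ is given by the same formula with the average replaced by an integral
against $p_M$. The mean of a maximum is at least the maximum of the means, so
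(\ref{main}) gives $\E L(u)\ge L_M(u)$ for all $u$ and all $N$. For the Gini
coefficient $G=1-2\int_0^1L(u)\,du$, this yields
\begin{equation}
\E\,G\le G_M=\frac{\Gamma(M+\frac12)}{\sqrt\pi\;\Gamma(M+1)}
\le\frac1{\sqrt{\pi M}},
\label{gini}
\end{equation}
where $G_M$ is the Gini coefficient of the gamma law.

To see that these bounds are optimal, take balanced sectors, with $R_k$
proportional to $d_k-1$, so that $M=m-K+1$. Impose the single rule that the
sectors are perfect complements, $x_{ik}=r_iR_k/R$, and let $\eta$ be Lebesgue
measure on the resulting affine subspace. The wealths then have density
proportional to $\prod_ir_i^{m-K}$ on $\sum r_i=R$. This is the society of
\cite{Ba} with $M$ goods. In it, $r_1/R$ has the beta law with parameters $M$
and $(N-1)M$. The ratio $r_1/(r_1+r_2)$ is independent of $r_1+r_2$ and has the
beta law with parameters $M$ and $M$. Consequently
$$
(\Delta r)^2=\bar r^2\,\frac{N-1}{NM+1},\qquad \E\,G=\frac{N-1}{N}\,G_M .
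$$
As $N\to\infty$ with $\bar r$ fixed, the law of $r_1$ tends to $p_M$, and the
bounds (\ref{main}), (\ref{variance}) and (\ref{gini}) are all attained.

For unbalanced sectors, take instead no rules other than the $K$ conservation
laws. As $N\to\infty$, $r_1/\bar r$ tends to a sum of independent gamma
variables with shapes $d_k$ and means $s_k=R_k/R$. Its exponential moments of
order above $\min_kd_k/s_k$ are infinite, whereas those of a gamma law of mean
one are finite for all orders below its shape. Hence, for arbitrary shares, the
largest shape for which (\ref{main}) holds in every such society lies between
$1+\min_k(d_k-1)/s_k$ and $\min_kd_k/s_k$.

\section{General Discussion}

The conclusion of \cite{Ba}, that variety of goods produces equity, is stable
under convex interactions of any strength. Linking $K$ balanced sectors by
convex rules costs at most $K-1$ goods, and perfect complementarity costs
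exactly that many. If every sector contains a single good, the same example
gives the exponential law, so some freedom of substitution is necessary.

Convexity cannot be replaced by mere growth of the number of states, as
\cite{Ba} suggests. Multiply $r^{m-1}$ by a constant $C>1$ for $r>r_*$. The new
number of states grows at least as fast as the old one between any two levels
of wealth. Choose $C$ so that the corresponding Boltzmann law, at unit
temperature, gives probability $1/r_*$ to $\{r>r_*\}$. As $r_*\to\infty$ its
mean stays bounded, while its second moment is at least $r_*$. So
$\Delta r/\bar r$ is unbounded.

A bound on the mean Lorenz curve is useful only if the curve does not fluctuate
much. In the closed society of Section 3, both $L(u)$ and
$G=\sum_{i,j}|r_i-r_j|/(2NR)$ are Lipschitz with constant $1/R$ in each holding.
Applying (\ref{poincare}) to smooth approximations of these functions, we
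obtain
$$
\max\big\{\Var L(u),\,\Var G\big\}
\le\frac1N\sum_k\frac{s_k^2}{d_k-1}\le\frac{1}{N(M-1)} .
$$
Fluctuations are therefore at most of order $1/\sqrt N$, even when the
individuals are far from independent.

These results have limits. They bound inequality only from above, which is
unavoidable because convex rules can impose perfect equality. They concern
equilibrium, and we have not studied the time needed to reach it. Finally, we
have compared sums of holdings with a gamma law. We do not know whether the
whole vector $(x_1,\dots,x_n)$ is dominated, for all convex functions, by
independent gamma variables of shapes $d_k-1$ and the same means. That would be
the full analogue of Harg\'e's Gaussian theorem.

\end{document}
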